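\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Roughening transitions and lack of monotonicity\\ for Ising interfaces in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Ising ferromagnets on $\Z^2$ whose couplings decay along the rows like the inverse square of the distance. For the simplest such model we prove that the horizontal interface has a discontinuous roughening transition strictly below the Curie temperature. For another one we show that rigidity is not monotone: on cooling, the interface is rigid, then rough, then rigid again. Both results rest on a Thouless inequality for the magnetization profile, which we derive from an ordering property of interface states valid at all temperatures.
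\end{abstract}

\section{Introduction}

Dobrushin \cite{Do} showed that the three-dimensional Ising model has, at low temperature, Gibbs measures with a rigid interface between the two pure phases. Van Beijeren \cite{vB} proved that this happens as soon as a single layer is magnetized. Since the work of Weeks, Gilmer and Leamy \cite{WGL}, rigidity is expected to be lost at a roughening temperature strictly below the Curie temperature. This is still open, see \cite[Appendix F]{Ai25}. The expected picture raises two questions about translation-invariant Ising ferromagnets in general. Can such a model have a roughening transition at all? And must an interface which is rigid at one temperature be rigid at all lower ones, as the analogy with the spontaneous magnetization suggests? We know of no published answer to either question.

Roughening transitions have been proved for effective height models, in two dimensions \cite{FS81} and for the discrete Gaussian chain with inverse-square couplings \cite{KH,FZ,Ga}, and for an Ising interface bound to a line of weakened bonds \cite{Ab}. For homogeneous Ising models, there is no roughening in dimension four or more \cite{JL}, and no rigidity in the planar nearest-neighbour case \cite{Ai80,Hi}. Tilted interfaces in three dimensions were recently shown to be rough at low temperature \cite{LL}. The closest work to ours is that of Coquille, van Enter, Le Ny and Ruszel \cite{CELR}. They excluded Dobrushin states for isotropic power laws on $\Z^2$. They also observed that van Beijeren's argument gives such states at low temperature if the couplings decay slowly enough along the rows.

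Here we answer the first question positively and the second negatively, using models whose couplings decay like $1/r^2$ along the rows. Comparing an interface state with its vertical translate, we find that the infinite clusters of disagreement contain on average at most one site per column. They can therefore be treated as a one-dimensional system, to which the energy--entropy argument of Thouless \cite{Th} applies. The outcome is that a rigid interface must be sharp. Near the Curie point it cannot be sharp, because the magnetization is small. In our second model it cannot be sharp in an intermediate range of temperatures, because a weak coupling of long vertical range smooths it out.

{\bf Warning:} The inverse-square tail is essential to our proofs. They do not decide either question for the nearest-neighbour model on $\Z^3$.

\section{Definitions, notation and main results}

\subsection{Models with inverse-square tails}

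A site $x=(n,y)\in\Z^2$ lies in column $n$ and row $y$. Throughout, the couplings $J:\Z^2\to[0,\infty)$, with $J(0,0)=0$, are {\em admissible}, which means:
\begin{enumerate}
\item $J(n,k)=J(|n|,|k|)$, and $J(1,0)$ and $J(0,1)$ are positive;
\item there is an integer $K$ such that $J(n,k)=0$ for $|k|>K$;
\item the limits $A_k=\lim_{n\to\infty}n^2J(n,k)$ exist and are finite.
\end{enumerate}
An edge is a pair $e=\{x,x'\}$ with $J_e:=J(x-x')>0$. The formal Hamiltonian is
$$
H(\sigma)=-\sum_{e=\{x,x'\}}J_e\,\sigma_x\sigma_{x'},\qquad \sigma\in\{-1,+1\}^{\Z^2}.
$$
The basic example is the {\em axial model}, in which the only non-zero couplings are
$$
J(n,0)=J_{\rm h}/n^2,\qquad J(0,\pm1)=J_{\rm v},
$$
with $J_{\rm h},J_{\rm v}>0$ arbitrary. It is the borderline case of Model II in \cite{CELR}.

We freely use the FKG and GKS inequalities and the general theory of Gibbs measures \cite{Ge}. At inverse temperature $\beta$, the plus and minus phases $\mu^\pm$ are mixing and have magnetizations $\pm m^*$. We put $\beta_c=\inf\{\beta:m^*(\beta)>0\}$. Every Gibbs measure $\mu$ satisfies $\mu^-\le\mu\le\mu^+$ stochastically. If $\mu(\sigma_x)=m^*$ at one site, then $\mu=\mu^+$. Indeed, by the one-site DLR equation, almost sure agreement at $x$ in a monotone coupling forces agreement at all sites coupled to $x$. We also need the following theorem.

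\begin{proposition}[Raoufi \cite{Ra}]\label{prop:Ra}
For summable, irreducible, translation-invariant ferromagnetic couplings on $\Z^d$ and any $\beta$, every translation-invariant Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$.
\end{proposition}

\subsection{Rigid and rough interfaces}

Let $\tau$ be the upward shift, $(\tau\sigma)_{(n,y)}=\sigma_{(n,y-1)}$. For a measure $\nu$ invariant under horizontal translations, write
$$
m_y=m_y(\nu)=\nu(\sigma_{(0,y)}),\qquad \theta_y=\tfrac12(m_y-m_{y-1}).
$$

\begin{definition}
Suppose that $m^*(\beta)>0$. An {\em interface state} is a Gibbs measure which is invariant and ergodic under horizontal translations and has $m_y\to\pm m^*$ as $y\to\pm\infty$. We call $\beta$ {\em rigid} if an interface state exists, and {\em rough} otherwise.
\end{definition}

The Dobrushin boundary condition is $\eta_{(n,y)}=+1$ for $y\ge0$ and $\eta_{(n,y)}=-1$ for $y<0$. Let $\mu^\eta_L$ be the Gibbs measure in the strip $[-L,L]\times\Z$ with this boundary condition. It is unique, since the strip is a one-dimensional system of finite range. Average $\mu^\eta_L$ over the horizontal translations by $-L,\dots,L$. We call the limit points of these averages, as $L\to\infty$, {\em Dobrushin states}. A Dobrushin state $\mu$ is a horizontally invariant Gibbs measure, and by FKG and symmetry
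\begin{equation}\label{eq:dob}
\tau\mu\le\mu,\qquad m_y(\mu)=-m_{-1-y}(\mu).
\end{equation}
Lemma \ref{lem:extract} below shows that at a rough $\beta$ the only Dobrushin state is $\frac12(\mu^++\mu^-)$.

Our key estimate is the following.

\begin{proposition}[Thouless inequality for interfaces]\label{prop:key}
Every interface state satisfies $\theta_y\ge0$ for all $y$, $\sum_y\theta_y=m^*$, and
\begin{equation}\label{eq:key}
2\beta\sum_{y,y'\in\Z}A_{y-y'}\,\theta_y\,\theta_{y'}\ \ge\ 1 .
\end{equation}
\end{proposition}

From it we obtain our two main results.

\begin{theorem}\label{thm:axial}
Consider the axial model, with any $J_{\rm h},J_{\rm v}>0$.
\begin{enumerate}
\item The set of rigid $\beta$ is closed and contains all large $\beta$. Its smallest element $\beta_{\rm r}$ satisfies
$$
\beta_c<\beta_{\rm r}<\infty .
$$
\item At every rough $\beta$, in particular for $\beta_c<\beta<\beta_{\rm r}$, we have $\mu_L^\eta(\sigma_x)\to0$ as $L\to\infty$ for every site $x$. For large $\beta$, $\mu_L^\eta(\sigma_0)$ stays bounded away from zero.
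\item The transition is discontinuous: at every rigid $\beta$, including $\beta_{\rm r}$, every interface state has a row $y$ with $m_y-m_{y-1}\ge1/(\beta J_{\rm h})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:reent}
There are admissible couplings and $\beta_1<\beta_2<\beta_3$ such that $\beta_1$ is rigid, all $\beta$ near $\beta_2$ are rough, and all $\beta\ge\beta_3$ are rigid. The Dobrushin states break translation invariance at $\beta_1$ and for $\beta\ge\beta_3$, and equal $\frac12(\mu^++\mu^-)$ near $\beta_2$.
\end{theorem}

{\bf Remark 1:} For a single chain, (\ref{eq:key}) corresponds to the inequality $2\beta A_0(m^*)^2\ge1$. This was predicted by Thouless \cite{Th}, approached through energy and entropy by Simon and Sokal \cite{SS}, and proved in \cite{AN,ACCN}. See \cite{Bh,WLCY} for recent refinements. The constant in (\ref{eq:key}) is optimal. If $2\beta A_0>1$ and $J(1,0)$ is large, then a single row is magnetized \cite{IN}, and $\beta$ is rigid by (\ref{eq:vB}) below.

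{\bf Remark 2:} If all $A_k$ vanish, as for couplings $|n|^{-\alpha}$ along the rows with $\alpha>2$, then (\ref{eq:key}) shows that the whole ordered phase is rough.

\subsection{Disagreement clusters}\label{sec:clusters}

We use the two-replica representation of Chayes, Machta and Redner \cite{CMR}, which is the Ising case of Sheffield's cluster swapping \cite{Sh}. Let $\sigma,\sigma'$ be independent samples of two Gibbs measures $\nu,\nu'$ at the same $\beta$, and put
$$
s=\tfrac12(\sigma+\sigma'),\qquad t=\tfrac12(\sigma-\sigma').
$$
Given the spins, open each edge $e=\{x,x'\}$ with $t_xt_{x'}=1$ independently with probability $p_e=1-e^{-4\beta J_e}$. All other edges are closed. Write $\omega_e\in\{0,1\}$ for the state of $e$, $\PP$ for the joint law, and $w_e=p_e/(1-p_e)$.

The {\em clusters} are the components of $\{t\ne0\}$ under the open edges. The {\em sign} of a cluster is the value of $t$ on it. Let $C_\pm$ be the union of the infinite clusters of sign $\pm$, and let $C=C_+\cup C_-$.

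We have $\sigma_x\sigma_{x'}+\sigma'_x\sigma'_{x'}=2s_xs_{x'}+2t_xt_{x'}$. So, given $s$, a closed edge within $\{t\neq0\}$ has weight $e^{-2\beta J_e}$ whatever the signs at its ends. By the DLR equations, reversing a finite cluster therefore preserves $\PP$. Hence:
\begin{itemize}
\item[(S)] Given $s$, $\omega$ and the signs of the infinite clusters, the signs of the finite clusters are independent and symmetric.
\end{itemize}

We will use two results on percolation.

\begin{proposition}[Gandolfi, Keane, Newman \cite{GKN}]\label{prop:GKN}
Consider a translation-invariant bond percolation on a connected translation-invariant graph with vertex set $\Z^d$, possibly of infinite degree. Suppose that each edge has, almost surely, positive conditional probability to be open given all other edges. Then there is almost surely at most one infinite cluster.
\end{proposition}

\begin{proposition}[Newman, Schulman \cite{NS}]\label{prop:NS}
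Consider independent site-bond percolation on $\Z$, where sites are present with probability $q_0$ and bonds of length $j$ with probability $q_j$. Fix $(q_j)_{j\ge2}$ with $\lim j^2q_j>1$. If $q_0$ and $q_1$ are close enough to $1$, then the origin lies in an infinite cluster with positive probability.
\end{proposition}

\begin{lemma}\label{lem:pure}
If $\nu$ and $\nu'$ both tend to $\mu^+$, or both to $\mu^-$, then $\PP(x\in C)\to0$ for each $x$.
\end{lemma}

\begin{proof}
Given the spins, the probability that the cluster of $x$ has at least $r$ sites is a continuous function of the spins. So $\PP(x\in C)$ is upper semicontinuous in $(\nu,\nu')$, and it suffices to treat $\nu=\nu'=\mu^+$.

In a finite box with plus boundary conditions, $\PP(x\leftrightarrow x')=\E\, t_xt_{x'}$ by (S). Passing to the limit,
$$
\PP(x\leftrightarrow x')\le\tfrac12{\rm Cov}_{\mu^+}(\sigma_x,\sigma_{x'})\longrightarrow0\qquad(|x-x'|\to\infty).
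$$
Proposition \ref{prop:GKN} applies to the open edges of sign $+$. Indeed, to add such an edge, close the finitely many edges of sign $-$ at its ends, set $t=1$ at both ends, and open it. So $C_+$ is connected or empty, and $\PP(x,x'\in C_+)\to0$. The average of this probability over $x,x'$ in a box is at least $\PP(0\in C_+)^2$. Hence $C_+$ is empty, and by symmetry so is $C_-$.
\end{proof}

\section{Ordering of interface states -- Thouless inequality}

We first show that the infinite clusters between an interface state and its translate all have the same sign. This identifies their density.

\begin{proposition}\label{prop:order}
Let $m^*>0$, and let $\nu$ be a horizontally ergodic Gibbs measure with
\begin{equation}\label{eq:weak}
\limsup_{y\to+\infty}m_y=m^*,\qquad\liminf_{y\to-\infty}m_y=-m^* .
\end{equation}
Let $\nu'=\nu$ or $\nu'=\tau\nu$. Then $C_-=\emptyset$ almost surely, $\nu'\le\nu$, and
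$$
\PP\big((n,y)\in C\big)=\tfrac12\big(m_y(\nu)-m_y(\nu')\big).
$$
In particular $m_y$ is non-decreasing, and $\nu$ is an interface state.
\end{proposition}

\begin{proof}
The main point is that $C_+$ and $C_-$ cannot both be non-empty. If they were, we could cheaply give them the same sign in a long rectangle. This would produce two large disjoint sets of equal sign with many closed edges between them, which is unlikely by the argument of \cite{AKN,GGR}.

\smallskip\noindent{\em Step 1: contacts.}
Suppose that $C_+$ and $C_-$ are both non-empty with positive probability. The interior sites of a shortest nearest-neighbour path from $C_+$ to $C_-$ lie outside $C$. Close all edges at these sites, set $t=1$ there, and open all edges of the path but the last. This is a finite modification. So some nearest-neighbour edge $e_0$ is, with positive probability, a {\em contact}: it has one end in $C_+$ and the other in $C_-$.

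Call $L$ consecutive horizontal translates of $e_0$ {\em marked}. By the ergodic theorem there is $c>0$ such that, for all large $L$, with probability at least $2c$ there are at least $cL$ marked contacts.

Let $\Lambda=[0,L]\times[y_-,y_+]$ contain the marked edges. Let $F_\pm$ be the set of open edges between $C_\pm\cap\Lambda$ and $\Lambda^c$, and let $F=F_+\cup F_-$. If $m_{y_j}\to\pm m^*$, then $\tau^{-y_j}\nu\to\mu^\pm$. By (\ref{eq:weak}) and Lemma \ref{lem:pure}, we can therefore choose $y_\pm$ so that $\PP(x\in C)$ is as small as we like in the top $K$ and bottom $K$ rows of $\Lambda$. The number of open edges at a site has a bounded second moment, and the edges leaving $\Lambda$ through its vertical sides have total coupling $O(\log L)$. Thus, for any $\eps\in(0,1)$, a suitable choice of $y_\pm$ gives, for large $L$,
\begin{equation}\label{eq:contacts}
\PP\big(|F|\le\eps L,\ \text{at least $cL$ marked contacts}\big)\ge c .
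\end{equation}
Also, for large $L$ the sum of $w_e$ over all edges leaving $\Lambda$ is at most $c_0L$, with $c_0$ independent of $\eps$.

\smallskip\noindent{\em Step 2: contacts are unlikely.}
Fix possible values of $F_+$ and $F_-$, and let $S_\pm$ be the sets of their endpoints in $\Lambda$. For $S\subset\Lambda$, let $U(S)$ be the set of sites connected to $S$ within $\Lambda$. Then $C_\pm\cap\Lambda=U(S_\pm)$. Close $F$ and then reverse $t$ on $U(S_-)$. This map is injective and divides probabilities by $\prod_{e\in F}w_e$. If there were $cL$ marked contacts, the image lies in the following event $\mathcal B$: the sets $U(S_+)$ and $U(S_-)$ are disjoint, $t=1$ on both, and at least $cL$ marked edges join them.

Condition on the spins and write $p=p_{e_0}$. Let $h(S)$ be the sum of $p-\omega_e$ over the marked edges $e=\{x,x'\}$ that have $t_xt_{x'}=1$ and touch $U(S)$. Exploring $U(S)$ edge by edge exhibits $h(S)$ as a martingale with at most $L$ steps, each bounded by $1$. On $\mathcal B$ the edges touching both sets are closed, so
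$$
h(S_+)+h(S_-)-h(S_+\cup S_-)\ge pcL .
$$
Azuma's inequality gives $\PP(\mathcal B)\le6e^{-p^2c^2L/18}$. Summing over $F_+$ and $F_-$ in (\ref{eq:contacts}),
$$
c\le6e^{-p^2c^2L/18}\sum_{|F|\le\eps L}\ \prod_{e\in F}2w_e\le6e^{-p^2c^2L/18}\,\eps^{-\eps L}e^{2\eps c_0L}.
$$
This fails for small $\eps$ and large $L$. So almost surely $C_+$ or $C_-$ is empty.

\smallskip\noindent{\em Step 3: the sign.}
Let $d_y=\frac12(m_y(\nu)-m_y(\nu'))$. By ergodicity of $\nu$ and $\nu'$, the average of $t$ over row $y$ is almost surely $d_y$. The event $\mathcal A=\{C_-\ne\emptyset\}$ is horizontally invariant. So (S) and Step 2 give
$$
d_y\,\PP(\mathcal A)=\E[t_{(0,y)}\one_{\mathcal A}]=-\PP\big((0,y)\in C_-\big).
$$
If $\PP(\mathcal A)>0$, then all $d_y\le0$ and some $d_y<0$. This is impossible for $\nu'=\nu$, and it contradicts (\ref{eq:weak}) for $\nu'=\tau\nu$. Hence $C_-=\emptyset$, and (S) gives $d_y=\PP((0,y)\in C)$.

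Finally, reverse all finite clusters. The new first configuration still has law $\nu$. It equals $\sigma'$ off $C$ and $+1$ on $C$. Thus $\nu'\le\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\nu'=\tau\nu$. By Proposition \ref{prop:order}, $\theta_y=\PP((n,y)\in C)\ge0$, and the sum $\sum_y\theta_y$ telescopes to $m^*$. Let $Q$ be the left side of (\ref{eq:key}). The idea is to exchange the two interfaces over an interval of length of order $N$. This costs a factor of about $N^{-4Q}$, and afterwards each copy separately reveals the endpoints of the interval.

After a vertical shift we may assume $\theta_0>0$. Fix $\eps>0$, and choose $Y\ge K$ with $\sum_{|y|>Y-K}\theta_y\le\eps$. For integers $a\in(N,2N]$ and $b\in(4N,5N]$, let $I=(a,b]\times\Z$. The set $C\cap I$ is almost surely finite. An edge with exactly one end in $I$ is called {\em central} if both ends lie in the rows $|y|\le Y$, and {\em remote} otherwise. All estimates below are uniform in $a$ and $b$.

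\smallskip\noindent{\em Step 1: decoupling the remote edges.}
Let $\Psi$ be the map that closes the remote edges touching $C$, and let $T$ be the sum of $4\beta J_e$ over these edges. We claim that, for every event $\mathcal B$ and every $T_0$,
\begin{equation}\label{eq:psi}
\PP(T\le T_0,\ \Psi\in\mathcal B)\le e^{T_0}\,\PP(\mathcal B).
\end{equation}
Condition on the spins and on all edges that are not remote. Let $C^0$ be the union of the infinite clusters formed by these edges. The set $F$ of open remote edges in $C$ is finite, so $C$ is the set of sites connected to $C^0$. A possible value of $F$ therefore determines $C$, the set $\mathcal E_F$ of remote edges touching $C$, and $T$. This value occurs exactly when the open edges of $\mathcal E_F$ are those of $F$. Given that it occurs, the image under $\Psi$ has the law of the independent remote edges conditioned on $\mathcal E_F$ being closed. The latter event has probability at least $e^{-T}$. Averaging over $F$ proves (\ref{eq:psi}).

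Both ends of a remote edge have $|y|>Y-K$. The edges leaving $I$ with an end in a given row have total coupling $O(\log N)$. So $\E T\le c_1\eps\log N$, where $c_1$ depends only on $\beta$ and $J$. With $T_0=8c_1\eps\log N$ we get $\PP(T>T_0)\le1/8$.

\smallskip\noindent{\em Step 2: the exchange.}
Now sum over the states of the central edges, so that each of them recovers its weight $e^{2\beta J_et_xt_{x'}}$. Consider the clusters formed by the remaining edges. Let $U$ be the union of those that are finite, lie in $I$, and meet the rows $|y|\le Y$. Let $\Theta$ reverse $t$ on the finite set $U$. This map is an involution, and it multiplies probabilities by $e^{-W}$, where
$$
W=4\beta\sum_{e=\{x,x'\}\ \text{central},\ x\in U}J_e\,t_xt_{x'}.
$$
Hence, for every event $\mathcal D$ depending on the spins,
\begin{equation}\label{eq:theta}
\PP(W\le W_0,\ \Theta\in\mathcal D)\le e^{W_0}\,\PP(\mathcal D).
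\end{equation}

We apply $\Theta$ after $\Psi$. Call a site $x\in I$ in the rows $|y|\le Y$ {\em exceptional} if $t_x\neq0$ and $x$ is not reversed. Sites of $C$ are not exceptional, since $\Psi$ has closed their remote edges. So the original cluster of an exceptional site is finite and leaves $I$. Let $\pi(d)$ be the maximum over $|y|\le Y$ of the probability that $(0,y)$ lies in a finite cluster of horizontal diameter at least $d$. Then $\pi(d)\to0$, and a site at distance $d$ from $I^c$ is exceptional with probability at most $\pi(d)$.

Let $W^*$ be defined like $W$, but with the sum over all central edges. Then
$$
\E|W\circ\Psi-W^*|=O\Big(\sum_{d\le4N}\pi(d)/d\Big)=o(\log N).
$$
The edges of horizontal length greater than $N$ contribute $O(1)$ to $W^*$. For the others, recall that $t$ has Ces\`aro mean $\theta_y$ along row $y$, in both directions. Therefore, almost surely as $r\to\infty$,
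$$
\sum_{\substack{i\le0<j\\ r<j-i\le2r}}J(j-i,y-y')\,t_{(i,y')}t_{(j,y)}\longrightarrow A_{y-y'}\theta_y\theta_{y'}\iint_{\substack{u,v>0\\1<u+v\le2}}\frac{du\,dv}{(u+v)^2}=A_{y-y'}\theta_y\theta_{y'}\log2 .
$$
Sum over dyadic $r\le N$, over $|y|,|y'|\le Y$, and over the two sides of $I$. By stationarity, $W^*/\log N$ converges in probability to a constant which is at most $4Q$. With $W_0=(4Q+\eps)\log N$, we get $\PP(W\circ\Psi>W_0)\le1/8$ for large $N$.

\smallskip\noindent{\em Step 3: locating $a$ and $b$.}
For a spin configuration $\zeta$, put
$$
\Sigma_j(\zeta)=\sum_{i=1}^j\Big(\zeta_{(i,0)}-\frac{m_0+m_{-1}}2\Big).
$$
Let $\mathcal D_{ab}$ be the event that the first maximum of $\Sigma$ on $[0,3N]$ is within distance $\ell$ of $a$, and its first minimum on $[3N,6N]$ is within distance $\ell$ of $b$. Define $\mathcal D'_{ab}$ in the same way with $-\Sigma$. A configuration lies in at most $(2\ell+1)^2$ of the events $\mathcal D_{ab}$, and likewise for $\mathcal D'_{ab}$.

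After $\Theta\Psi$, row $0$ of the first copy agrees with $\sigma$ outside $I$, and with $\sigma'$ inside $I$ except at exceptional sites. The sums $\Sigma(\sigma)$ and $\Sigma(\sigma')$ have drifts $\theta_0$ and $-\theta_0$. By the maximal ergodic inequality, for $N\ge r$ the following holds outside an event of probability $32\pi(r)/\theta_0$: for all $j$, row $0$ has at most $r+\theta_0j/16$ exceptional sites in $(a,3N]$ within distance $j$ of $a$, and likewise in $[3N,b]$ near $b$.

Choose $r$ large, and then $\ell$ large according to the ergodic theorem, both independently of $N$. With probability at least $7/8$, the first copy then satisfies
$$
\Sigma_j\le\Sigma_a-\tfrac{\theta_0}{2}|j-a|\qquad\text{for all $j\in[0,3N]$ with $|j-a|\ge\ell$},
$$
and the three analogous inequalities hold at $b$ and for the second copy. On this event the image lies in $\mathcal D_{ab}\times\mathcal D'_{ab}$.

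\smallskip\noindent{\em Step 4: energy against entropy.}
Combine the three probability bounds with (\ref{eq:psi}) and (\ref{eq:theta}). Since the two copies are independent,
$$
\tfrac12\le N^{4Q+(8c_1+1)\eps}\;\nu(\mathcal D_{ab})\,\nu'(\mathcal D'_{ab}).
$$
Take square roots and sum over the $N^2$ pairs $(a,b)$. By the Cauchy--Schwarz inequality,
$$
N^2/\sqrt2\le N^{2Q+(8c_1+1)\eps/2}\,(2\ell+1)^2 .
$$
Letting $N\to\infty$ and then $\eps\to0$ gives $Q\ge1$.
\end{proof}

\section{Existence of a roughening transition: proof}

We begin with two lemmas which hold for all admissible couplings.

\begin{lemma}\label{lem:extract}
Suppose that a horizontally invariant Gibbs measure $\mu$ satisfies $\tau\mu\le\mu$ and has a non-constant profile $m_y(\mu)$. Then $\beta$ is rigid. Consequently, at a rough $\beta$ the only Dobrushin state is $\frac12(\mu^++\mu^-)$.
\end{lemma}

\begin{proof}
As $y\to\infty$, the measures $\tau^{-y}\mu$ increase and the measures $\tau^y\mu$ decrease. By Proposition \ref{prop:Ra} their limits are $p\mu^++(1-p)\mu^-$ and $q\mu^++(1-q)\mu^-$. Since the profile is not constant, $m^*>0$ and $p>q$.

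Let $\bar\sigma_y$ be the average spin in row $y$. Couple $\tau^{-y}\mu$ monotonically with its limit. The two averages of row $0$ are then ordered, and the difference of their means tends to zero. So $\bar\sigma_y$ converges in law under $\mu$ to $p\delta_{m^*}+(1-p)\delta_{-m^*}$. The same holds for $\bar\sigma_{-y}$, with $q$ in place of $p$. Thus there are $\eps_y\to0$ with
$$
\mu\big(\bar\sigma_y>m^*-\eps_y,\ \bar\sigma_{-y}<-m^*+\eps_y\big)\ge p-q-\eps_y .
$$
With probability at least $p-q$, infinitely many of these events occur. The horizontally ergodic components of $\mu$ are Gibbs measures, and some of them therefore satisfy (\ref{eq:weak}). By Proposition \ref{prop:order} these are interface states.

At a rough $\beta$, a Dobrushin state $\mu$ must thus have a constant profile. By (\ref{eq:dob}) this profile is zero and $\tau\mu=\mu$. Now apply Proposition \ref{prop:Ra}.
\end{proof}

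\begin{lemma}\label{lem:closed}
Let $A=\sum_kA_k$. Every interface state has a row with $m_y-m_{y-1}\ge1/(\beta A)$. The set of rigid $\beta$ is closed, and $2\beta A\,m^*(\beta)^2\ge1$ on it.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}, $1\le2\beta A\,m^*\max_y\theta_y$, and $\max_y\theta_y\le m^*\le1$. This gives both inequalities. Now take interface states at $\beta_j\to\beta$, shifted so that $m_0-m_{-1}\ge1/(\beta_jA)$. By Proposition \ref{prop:order}, any limit point satisfies the hypotheses of Lemma \ref{lem:extract} at $\beta$.
\end{proof}

To prove rigidity we fold the system, following van Beijeren \cite{vB}. For an integer $c\ge-1$, reflect $x=(n,y)$ to $\bar x=(n,c-y)$. Work in a finite rectangle symmetric under this reflection, with boundary condition $\eta$. Letting its height tend to infinity gives $\mu^\eta_L$. For $x$ above the mirror, we now put
$$
s_x=\tfrac12(\sigma_x-\sigma_{\bar x}),\qquad t_x=\tfrac12(\sigma_x+\sigma_{\bar x}).
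$$
For distinct $x,x'$ above the mirror, write $J=J(x-x')$ and $\bar J=J(x-\bar x')$. The four couplings between $\{x,\bar x\}$ and $\{x',\bar x'\}$ contribute
\begin{equation}\label{eq:fold}
2(J+\bar J)\,t_xt_{x'}+2(J-\bar J)\,s_xs_{x'}
\end{equation}
to $-H$. The coupling of $x$ with $\bar x$ depends only on $s_x$. A site $z$ on the mirror contributes $2J(z-x)\sigma_zt_x$. Outside the rectangle $t\ge0$. Hence, {\em given $s$, the signs of $t$ and the spins on the mirror form a ferromagnet with non-negative boundary conditions}.

For $c=0$, the GKS inequalities now give van Beijeren's bound
\begin{equation}\label{eq:vB}
\mu^\eta_L(\sigma_{(n,0)})\ge m^*_{\rm row}(\beta),
\end{equation}
where $m^*_{\rm row}$ is the spontaneous magnetization of the chain with couplings $J(n,0)$. If $m^*_{\rm row}(\beta)>0$, then every Dobrushin state has $m_0=-m_{-1}>0$, and $\beta$ is rigid by Lemma \ref{lem:extract}. By the theorem of Fr\"ohlich and Spencer \cite{FS82}, $m^*_{\rm row}(\beta)>0$ for all large $\beta$ whenever $\inf_{n\ge1}n^2J(n,0)>0$.

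\begin{proof}[Proof of Theorem \ref{thm:axial}]
Lemma \ref{lem:closed} and (\ref{eq:vB}) give part 3, the closedness, and the statements about large $\beta$.

Aizenman, Duminil-Copin and Sidoravicius \cite{ADS} proved that $m^*(\beta)\to0$ as $\beta\downarrow\beta_c$ if the couplings are reflection positive and $1/E(p)$ is integrable over $[-\pi,\pi]^2$, where $E(p)=\sum_xJ(x)(1-\cos p\cdot x)$. The axial model is reflection positive \cite{FILS}, because $n^{-2}=\int_0^\infty ue^{-nu}\,du$. Its $E(p)$ is of order $|p_1|+p_2^2$, so $1/E$ is integrable. Since $2\beta J_{\rm h}m^*(\beta)^2\ge1$ at every rigid $\beta$, we get $\beta_{\rm r}>\beta_c$.

It remains to prove that $\mu^\eta_L(\sigma_x)\to0$ at a rough $\beta$. We use a monotonicity argument from \cite{Le,MM}; see also \cite{JL}. Fold with $c=-1$. Then $\bar J=0$ in (\ref{eq:fold}), and $s=1$, $t=0$ outside the rectangle. Allow additional non-negative fields on $s$.

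Up to one-site factors, the weight of the set $V=\{s\ne0\}$ is the partition function of a ferromagnet on $V$ times that of a ferromagnet on its complement. Both have non-negative fields. Adding a site multiplies such a partition function by the mean of $2\cosh$ of the field at that site, and by GKS this mean increases with the set. So the law of $V$ satisfies the FKG lattice condition. By GKS again, the $s_x$ are positively correlated given $V$, and their conditional means increase with $V$. Hence the $s_x$ are positively correlated.

An infinite field on $s_{x'}$ freezes $x'$ and $\bar x'$ to $\eta$. So the mean of $\sigma_x$, which equals that of $s_x$, decreases as the rectangle grows. It follows that $\mu^\eta_L(\sigma_{(n,y)})$ converges as $L-|n|\to\infty$, to a limit depending only on $y$. This limit is the profile of the Dobrushin states, which vanishes by Lemma \ref{lem:extract}.
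\end{proof}

\section{Lack of monotonicity: proof}

In this section we prove Theorem \ref{thm:reent}. For $(n,k)\ne(0,0)$ we take
\begin{equation}\label{eq:model}
J(n,k)=\frac{j_k}{2R}\,e^{-|n|/R}+\frac{A}{R^2+n^2}\,\one_{k=0},\qquad
j_k=\lambda\,\one_{|k|=K}+\frac{\one_{|k|\le K}}{2K+1},
\end{equation}
with $K$ odd and $R$ an integer. These couplings are admissible, with $A_0=A$ and all other $A_k$ zero. We take $\beta_1=1$, and choose the remaining parameters in the order $\lambda$, $A$, $\beta_2$, $K$, $R$.

The idea is the following. At $\beta_1$ the coupling $\lambda$ dominates. Two rows at distance $K$ then order together, much as in the Widom--Rowlinson model \cite{CCK}, and this pins the interface. At $\beta_2$ the weak part of $j_k$ has become effective. It spreads the profile over so many rows that (\ref{eq:key}) fails.

\begin{lemma}\label{lem:rigid}
There are $\lambda\ge1$ and $A>0$ such that, for every odd $K$ and all large $R$, every Dobrushin state at $\beta=1$ has a non-constant profile.
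\end{lemma}

\begin{proof}
Let $\psi(z)=\frac12(1+\tanh(z-2))$ and $\Gamma=120/\psi(0)+1$. Choose $\lambda\ge1$ so large that $\rho=12/\lambda$ satisfies $2\rho\le\psi(-\Gamma)$. Choose an odd $M$ with $6\lambda e^{-M/2}\le1$, and put $A=20M^2/\rho^2$. Divide $\Z$ into {\em cells} of $R$ consecutive integers, and group these into {\em blocks} of $M$ cells. Fold with $c=K$, and let
$$
D=\{n:\sigma_{(n,0)}=\sigma_{(n,K)}\}=\{n:t_{(n,K)}\ne0\}.
$$
The set $D$ is determined by $s$, and it contains all $n$ with $|n|>L$.

\smallskip\noindent{\em Step 1: $D$ is dense.}
Fix a block, and condition on all spins except those of row $K$ in this block. We claim that, with probability tending to $1$ as $R\to\infty$, uniformly in the conditioning, some cell of the block contains at least $\rho R$ points of $D$.

For large $R$, the field acting on $(n,K)$ differs by at most $2$ from
$$
G_n=(g*v)_n,\qquad g_n=e^{-|n|/R},\qquad v_n=\frac\lambda{2R}\big(\sigma_{(n,0)}+\sigma_{(n,2K)}\big).
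$$
The function $G$ is fixed by the conditioning. So within the block, $D$ dominates independent points with probabilities $\psi(\sigma_{(n,0)}G_n)$. By Chebyshev's inequality, it suffices to find a cell in which these probabilities add up to at least $2\rho R$.

Let $(\mathcal Lf)_n=f_n-(f_{n+1}+f_{n-1})/(2\cosh(1/R))$. Then $\mathcal Lg=\tanh(1/R)\,\delta_0$, and so
$$
\mathcal L|G|\le{\rm sgn}(G)\,\mathcal LG=\tanh(1/R)\,{\rm sgn}(G)\,v .
$$
Let $B=\{n:\sigma_{(n,0)}G_n>0\}$. Off $B$ we have ${\rm sgn}(G)\,v\le0$. Convolving with $g$ therefore gives
$$
|G_n|\le\frac\lambda R\sum_{n'\in B}e^{-|n-n'|/R}.
$$
If some cell of the block has at least $2\rho R/\psi(0)$ points of $B$, that cell will do. Otherwise, throughout the middle cell,
$$
|G_n|\le5\lambda\cdot\frac{2\rho}{\psi(0)}+6\lambda e^{-M/2}\le\Gamma ,
$$
and the middle cell will do, because $\psi(-\Gamma)\ge2\rho$.

\smallskip\noindent{\em Step 2: $D$ percolates.}
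An Ising ferromagnet with couplings $z_e$ has a random-cluster measure which dominates independent percolation with parameters $\tanh z_e\ge1-e^{-z_e}$, see \cite{Gr}. Accordingly, given $s$, join $n,n'\in D$ independently with probability $1-e^{-z}$, where
$$
z=\frac\lambda Re^{-|n-n'|/R}+\frac{2A}{R^2+(n-n')^2}.
$$
By (\ref{eq:fold}), the mean of $t_{(n,K)}$ is at least the probability that $n$ is connected to the outside of $[-L,L]$. This in turn is at least the probability that $n$ lies in an infinite cluster.

Call a block {\em good} if its internal edges form a component with at least $\rho R/2$ points, and select one such component. Within a cell the edge probability is at least $\lambda/(3R)=4/(\rho R)$ for large $R$. By Step 1 and the Erd\H os--R\'enyi theorem, the good blocks dominate an independent family of density $q_0$, where $q_0\to1$ as $R\to\infty$.

Given $s$ and all internal edges, the selected components are joined to each other independently. For two blocks at distance $j$, the probability of being joined is at least
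$$
1-\exp\Big(-\frac{\rho^2R^2}{4}\cdot\frac{2A}{5j^2M^2R^2}\Big)=1-e^{-2/j^2}.
$$
For adjacent blocks it is also at least $1-\exp(-\rho^2\lambda e^{-2M}R/4)$, which tends to $1$.

By Proposition \ref{prop:NS}, for large $R$ there is $c_2>0$ such that each block has, with probability at least $c_2$, at least $\rho R/2$ points in an infinite cluster. This is uniform in the rectangle. Hence every Dobrushin state has $m_0+m_K\ge c_2\rho/M$. By (\ref{eq:dob}) a constant profile would be zero, so the profile is not constant.
\end{proof}

For roughness we study the limit $R\to\infty$. The next lemma concerns the limiting mean-field equation.

\begin{lemma}\label{lem:mf}
Let $\eps=1/(100\lambda)$, $\beta\ge6/\eps^2$ and $K\ge2/\eps$. Every monotone solution $u:\Z\to[-1,1]$ of
\begin{equation}\label{eq:mf}
u_y=\tanh\Big(\beta\sum_kj_k\,u_{y+k}\Big)
\end{equation}
satisfies $|u_y-u_{y-1}|\le4\beta\lambda e^{-\beta/2}+\beta/K$ for all $y$.
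\end{lemma}

\begin{proof}
We may assume that $u$ is non-decreasing and not constant. By the mean value theorem, $\delta_y=u_y-u_{y-1}$ satisfies
\begin{equation}\label{eq:delta}
\delta_y=\beta\gamma_y\sum_kj_k\,\delta_{y+k},\qquad1-\max(u_y^2,u_{y-1}^2)\le\gamma_y\le1 .
\end{equation}
In particular all $\delta_y$ are positive.

The set $\{y:|u_y|\le1-\eps\}$ is an interval. Suppose it contains $r+1$ consecutive rows, with $1\le r\le K$. The upper $r$ of them have $\gamma_y\ge\eps$. Summing (\ref{eq:delta}) over these rows gives $1\ge r\beta\eps/(2K+1)$, so $r\le\eps K/2$. Thus the interval has at most $\eps K$ elements.

The limits of $u$ at $\pm\infty$ are therefore distinct non-zero solutions of $m=\tanh(\beta(2\lambda+1)m)$, and so they have opposite signs. After a shift, $u_y>1-\eps$ for $y>\eps K$, and $u_y<-1+\eps$ for $y<-\eps K$.

Let $y\ge K/3$. Then $u_{y+K}+u_{y-K}\ge-\eps$, and at most a fraction $\frac13+\eps$ of the rows in $[y-K,y+K]$ lie at or below $\eps K$. Hence
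$$
\sum_kj_ku_{y+k}\ge-\lambda\eps+(1-\eps)-2\big(\tfrac13+\eps\big)\ge\tfrac14 ,
$$
so that $u_y\ge1-2e^{-\beta/2}$. The same argument applies for $y\le-K/3$. Thus $\delta_y\le2e^{-\beta/2}$ for $|y|\ge K/2$. For $|y|<K/2$, equation (\ref{eq:delta}) gives
$$
\delta_y\le\beta\lambda(\delta_{y+K}+\delta_{y-K})+\frac{2\beta}{2K+1}\le4\beta\lambda e^{-\beta/2}+\frac\beta K. \qedhere
$$
\end{proof}

Interface states may converge to a mixture of mean-field profiles. To use Lemma \ref{lem:mf}, we need each profile in the mixture to be monotone. This is a second consequence of Proposition \ref{prop:order}.

\begin{lemma}\label{lem:kac}
Fix $\beta,\lambda,A,K$. Suppose that $\nu_R$ is an interface state for (\ref{eq:model}), for each $R$ in a sequence tending to infinity. Along a subsequence, $m_y(\nu_R)\to\E u_y$ for all $y$, where $u$ is a random monotone solution of (\ref{eq:mf}).
\end{lemma}

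\begin{proof}
Identify a function $\sigma$ on $\Z^2$ with the function $(\xi,y)\mapsto\sigma_{(\lfloor R\xi\rfloor,y)}$ on $\R\times\Z$. Spin configurations then lie in the unit ball $\mathcal U$ of $L^\infty(\R\times\Z)$, which is compact and metrizable in the weak-$*$ topology. Pass to a subsequence along which $\nu_R$ converges to a law $\Pi$ on $\mathcal U$. This law is invariant under all real horizontal translations. Put
$$
\cJ u(\xi,y)=\sum_kj_k\int\tfrac12e^{-|\xi-\xi'|}\,u(\xi',y+k)\,d\xi' .
$$
The map $\cJ$ turns weak-$*$ convergence in $\mathcal U$ into locally uniform convergence.

\smallskip\noindent{\em Step 1: the mean-field equation.}
The field acting on $x=(n,y)$ is $h_x=\cJ\sigma(n/R,y)+O(1/R)$. The variable $Z_x=\sigma_x-\tanh\beta h_x$ has mean zero given the other spins. For $x'\ne x$, flipping $\sigma_x$ changes $Z_{x'}$ by $O(1/R)$. Hence $\E Z_xZ_{x'}=O(1/R)$, as in \cite{Ch}. So $R^{-1}\sum_xf_xZ_x\to0$ in $L^2$, for any bounded coefficients $f_x$ which are independent of $\sigma$ and supported on $O(R)$ sites.

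Let $\nu'_R=\nu_R$ or $\nu'_R=\tau\nu_R$, and use the notation of Section \ref{sec:clusters}. Take for $f$ a test function, or a test function times $\sigma'$. We find that every limit in law of $(\sigma,\sigma',\sigma\sigma')$ has the form $(u,u',uu')$, with
\begin{equation}\label{eq:mfc}
u=\tanh(\beta\cJ u),\qquad u'=\tanh(\beta\cJ u').
\end{equation}
In particular $u$ and $u'$ are continuous in $\xi$.

\smallskip\noindent{\em Step 2: almost surely $u\ge u'$ or $u\le u'$.}
Resample the signs of the finite clusters, and call the result $(\tilde\sigma,\tilde\sigma')$. This pair has the same law, the same sum and the same product as $(\sigma,\sigma')$. In a joint limit we thus have $\{\tilde u,\tilde u'\}=\{u,u'\}$ at every point. By (\ref{eq:mfc}), $|\cJ(\tilde u-\tilde u')|=|\cJ(u-u')|$.

Fix $y$, and let $X=\cJ t(0,y)$ and $\tilde X=\cJ\tilde t(0,y)$. These variables are bounded, and we have just shown that $\E(X^2-\tilde X^2)^2\to0$. Since $C_-=\emptyset$, we can write
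$$
X=\sum_{i\ge0}a_i\epsilon_i,\qquad a_i=\cJ\one_{C_i}(0,y)\ge0 .
$$
Here $C_0=C$ and $\epsilon_0=1$, while $C_1,C_2,\dots$ are the finite clusters and $\epsilon_1,\epsilon_2,\dots$ are their signs. Let $a_*$ be a largest coefficient and let $\Delta=\sum_{i\ne*}a_i^2$. By (S),
$$
\E(X^2-\tilde X^2)^2=8\,\E\sum_{i<i'}a_i^2a_{i'}^2\ge4\,\E\Delta^2 .
$$
So $\Delta\to0$ in $L^2$.

Let $f:\R\times\Z\to[0,1]$ be continuous. By (S) again, $\cJ(ft)(0,y)$ is a non-negative multiple of $\epsilon_*$, up to an error whose conditional second moment is at most $\Delta$. In the limit, for any two such functions $f$ and $f'$, almost surely
$$
\cJ\big(f(u-u')\big)(0,y)\cdot\cJ\big(f'(u-u')\big)(0,y)\ge0 .
$$
The kernel of $\cJ$ is positive on the rows $y-K,\dots,y+K$. Using countably many $f,f'$, we conclude that $u-u'$ does not take both signs on these rows.

This holds for every $y$. If $u>u'$ at a point of some row, then by (\ref{eq:mfc}) we get $u>u'$ on that row and on the two adjacent ones, and hence everywhere. The same is true with $u$ and $u'$ exchanged.

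\smallskip\noindent{\em Step 3: conclusion.}
Comparability is a closed condition in $\mathcal U\times\mathcal U$. So for all $u,u'$ in the support of $\Pi$, the function $u$ is comparable with $u'$ and with $\tau u'$. Taking $u'=u$ shows that $u$ is monotone in $y$.

Next take $u'=u(\cdot+\xi,\cdot)$. The events $\{u'\ge u\}$ and $\{u'\le u\}$ are invariant under horizontal translations. So $u'-u$ has mean zero on each of them, and $u'=u$ almost surely. Thus $u$ depends only on $y$, and (\ref{eq:mfc}) reduces to (\ref{eq:mf}). Finally,
$$
m_y(\nu_R)=\E\int_0^1\sigma(\xi,y)\,d\xi\longrightarrow\E u_y. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reent}]
Take $\lambda$ and $A$ from Lemma \ref{lem:rigid}. Choose $\beta_2>1$, and then an odd $K$, so large that Lemma \ref{lem:mf} applies and
$$
4\beta_2\lambda e^{-\beta_2/2}+\frac{\beta_2}K<\frac1{\beta_2A}.
$$
Suppose that $\beta_2$ were rigid for arbitrarily large $R$. By Lemma \ref{lem:closed} we could shift the interface states so that $m_0-m_{-1}\ge1/(\beta_2A)$. This contradicts Lemmas \ref{lem:mf} and \ref{lem:kac}.

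Fix $R$ so large that $\beta_2$ is not rigid and Lemma \ref{lem:rigid} applies. Then $\beta_1=1$ is rigid by Lemma \ref{lem:extract}, and in particular $m^*(\beta)>0$ for all $\beta\ge1$. By Lemma \ref{lem:closed}, all $\beta$ near $\beta_2$ are rough, and Lemma \ref{lem:extract} identifies the Dobrushin state there. Finally, (\ref{eq:vB}) and \cite{FS82} provide $\beta_3$.
\end{proof}

\section{Final remarks and open questions}

We have shown that a translation-invariant Ising ferromagnet can have a rough phase between its Curie point and a rigid phase, and that rigid and rough phases can alternate. A proof that the roughening point of the three-dimensional model is unique must therefore use more than ferromagnetism, translation invariance and reflection symmetry.

We do not know whether the rigid set of the axial model is the whole half-line $[\beta_{\rm r},\infty)$, although we expect it to be. The couplings (\ref{eq:model}) do not decrease with the vertical distance, and our construction relies on this.

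It is natural to ask whether equality holds in (\ref{eq:key}) at $\beta_{\rm r}$. The corresponding equality for the chain is the subject of \cite{Bh}.

Our notion of roughness excludes horizontally invariant interface states. We have not shown that all Gibbs measures are translation invariant at a rough $\beta$, and we have not estimated the width of the rough interface.

\begin{thebibliography}{99}\small

\bibitem{Ab} D.B. Abraham. Solvable model with a roughening transition for a planar Ising ferromagnet. {\em Phys. Rev. Lett.} 44, 1165--1168, 1980.

\bibitem{Ai80} M. Aizenman. Translation invariance and instability of phase coexistence in the two-dimensional Ising system. {\em Comm. Math. Phys.} 73, 83--94, 1980.

\bibitem{Ai25} M. Aizenman. Geometric analysis of Ising models, Part III. arXiv:2509.02850.

\bibitem{ACCN} M. Aizenman, J.T. Chayes, L. Chayes, C.M. Newman. Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. {\em J. Stat. Phys.} 50, 1--40, 1988.

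\bibitem{ADS} M. Aizenman, H. Duminil-Copin, V. Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. {\em Comm. Math. Phys.} 334, 719--742, 2015.

\bibitem{AKN} M. Aizenman, H. Kesten, C.M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. {\em Comm. Math. Phys.} 111, 505--531, 1987.

\bibitem{AN} M. Aizenman, C.M. Newman. Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models. {\em Comm. Math. Phys.} 107, 611--647, 1986.

\bibitem{vB} H. van Beijeren. Interface sharpness in the Ising system. {\em Comm. Math. Phys.} 40, 1--6, 1975.

\bibitem{Bh} D. Bhattacharya. Universal critical jump for inverse-square Ising ferromagnets. arXiv:2610.36131.

\bibitem{Ch} S. Chatterjee. Stein's method for concentration inequalities. {\em Probab. Theory Related Fields} 138, 305--321, 2007.

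\bibitem{CCK} J.T. Chayes, L. Chayes, R. Koteck\'y. The analysis of the Widom--Rowlinson model by stochastic geometric methods. {\em Comm. Math. Phys.} 172, 551--569, 1995.

\bibitem{CMR} L. Chayes, J. Machta, O. Redner. Graphical representations for Ising systems in external fields. {\em J. Stat. Phys.} 93, 17--32, 1998.

\bibitem{CELR} L. Coquille, A.C.D. van Enter, A. Le Ny, W.M. Ruszel. Absence of Dobrushin states for $2d$ long-range Ising models. {\em J. Stat. Phys.} 172, 1210--1222, 2018.

\bibitem{Do} R.L. Dobrushin. Gibbs state describing coexistence of phases for a three-dimensional Ising model. {\em Theory Probab. Appl.} 17, 582--600, 1972.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon. Phase transitions and reflection positivity I. {\em Comm. Math. Phys.} 62, 1--34, 1978.

\bibitem{FS81} J. Fr\"ohlich, T. Spencer. The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. {\em Comm. Math. Phys.} 81, 527--602, 1981.

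\bibitem{FS82} J. Fr\"ohlich, T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. {\em Comm. Math. Phys.} 84, 87--101, 1982.

\bibitem{FZ} J. Fr\"ohlich, B. Zegarli\'nski. The phase transition in the discrete Gaussian chain with $1/r^2$ interaction energy. {\em J. Stat. Phys.} 63, 455--485, 1991.

\bibitem{GGR} A. Gandolfi, G. Grimmett, L. Russo. On the uniqueness of the infinite cluster in the percolation model. {\em Comm. Math. Phys.} 114, 549--552, 1988.

\bibitem{GKN} A. Gandolfi, M.S. Keane, C.M. Newman. Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. {\em Probab. Theory Related Fields} 92, 511--527, 1992.

\bibitem{Ga} C. Garban. Invisibility of the integers for the discrete Gaussian chain via a Caffarelli--Silvestre extension of the discrete fractional Laplacian. arXiv:2312.04536.

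\bibitem{Ge} H.-O. Georgii. {\em Gibbs Measures and Phase Transitions}. De Gruyter, 1988.

\bibitem{Gr} G. Grimmett. {\em The Random-Cluster Model}. Springer, 2006.

\bibitem{Hi} Y. Higuchi. On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model. In {\em Random Fields (Esztergom, 1979)}, 517--534. North-Holland, 1981.

\bibitem{IN} J.Z. Imbrie, C.M. Newman. An intermediate phase with slow decay of correlations in one dimensional $1/|x-y|^2$ percolation, Ising and Potts models. {\em Comm. Math. Phys.} 118, 303--336, 1988.

\bibitem{JL} J. Jiang, S. Lang. No roughening transition for the Ising model on $\Z^d$ with $d\ge4$. arXiv:2611.27805.

\bibitem{KH} K.H. Kjaer, H.J. Hilhorst. The discrete Gaussian chain with $1/r^n$ interactions: exact results. {\em J. Stat. Phys.} 28, 621--632, 1982.

\bibitem{LL} B. Laslier, E. Lubetzky. GFF for 3D Ising interfaces in three moves of Tetris. arXiv:2611.16943.

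\bibitem{Le} J.L. Lebowitz. GHS and other inequalities. {\em Comm. Math. Phys.} 35, 87--92, 1974.

\bibitem{MM} A. Messager, S. Miracle-Sol\'e. Correlation functions and boundary conditions in the Ising ferromagnet. {\em J. Stat. Phys.} 17, 245--262, 1977.

\bibitem{NS} C.M. Newman, L.S. Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. {\em Comm. Math. Phys.} 104, 547--571, 1986.

\bibitem{Ra} A. Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. {\em Ann. Probab.} 48, 760--777, 2020.

\bibitem{Sh} S. Sheffield. {\em Random Surfaces}. Ast\'erisque 304, 2005.

\bibitem{SS} B. Simon, A.D. Sokal. Rigorous entropy-energy arguments. {\em J. Stat. Phys.} 25, 679--694, 1981.

\bibitem{Th} D.J. Thouless. Long-range order in one-dimensional Ising systems. {\em Phys. Rev.} 187, 732--733, 1969.

\bibitem{WLCY} Q. Wang, Z. Li, K. Chen, Z. Yao. Onset of ferromagnetic order in Ising chains. arXiv:2611.41391.

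\bibitem{WGL} J.D. Weeks, G.H. Gilmer, H.J. Leamy. Structural transition in the Ising-model interface. {\em Phys. Rev. Lett.} 31, 549--551, 1973.

\end{thebibliography}

\end{document}
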